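# Terminal Embeddings at the Cost of Near Neighbor Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherapanamjeri and Nelson evaluate a Euclidean terminal embedding in sublinear time by reducing to approximate near neighbor search (ANN), with a polynomial loss in time or space. We remove that loss. For every distortion $D>1$ we also attain, up to arbitrarily small constants in the exponents, query time $d+n^{\rho_q}$ and space $dn^{1+\rho_u}$ on the curve
$$(D^2+1)\sqrt{\rho_q}+(D^2-1)\sqrt{\rho_u}=2D,$$
and we go below this curve for almost linear space. Conversely, every terminal embedding structure of distortion $D$ and dimension $n^{o(1)}$ solves planted near neighbor instances with the same exponents. The curve above is exactly the optimal hashing tradeoff at the threshold correlation of these instances.

## 1. Introduction

Let $X\subset\mathbb R^d$ be a set of $n\ge2$ terminals. A *terminal structure* with distortion $D$ and dimension $k$ preprocesses $X$, fixing images $f(x)\in\mathbb R^k$ and a scale $C>0$. On a query $q\in\mathbb R^d$ it must output $z\in\mathbb R^k$ with
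$$C\|q-x\|\le\|z-f(x)\|\le CD\|q-x\|\qquad\text{for all }x\in X .$$
We use the guarantee of [CN]. With probability $1-1/n$ over the preprocessing, *every* $q$ is answered correctly with probability $1-1/n$ over fresh query coins. Queries may therefore be chosen with full knowledge of the structure. They do not change its memory.

We work in the real RAM with floors, elementary functions and Gaussian sampling. The notation $O^*$ hides $(nd)^{o(1)}$ and polynomial factors in the inverse accuracy. When a parameter is called fixed, $o(1)$ terms may depend on it. Constants in dimension bounds are always absolute.

A $(\rho_u,\rho_q,c)$-*ANN structure* stores $n$ points and a radius $r$ in space $O^*(dn^{1+\rho_u})$. For each fixed query with a data point within distance $r$, it returns one within distance $cr$, with probability $0.99$ and in time $O^*(dn^{\rho_q})$.

### 1.1 Previous results

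Elkin, Filtser and Neiman [EFN] introduced terminal embeddings and obtained distortion close to $\sqrt{10}$. Distortion $1+\varepsilon$ was achieved in dimension $O(\varepsilon^{-4}\log n)$ by Mahabadi, Makarychev, Makarychev and Razenshteyn [MMMR], and in dimension $O(\varepsilon^{-2}\log n)$ by Narayanan and Nelson [NN]. The latter is optimal unless $\varepsilon$ is very small [LN].

The best evaluation bound we know of is due to Cherapanamjeri and Nelson [CN, Theorem 3.1]. It uses a $(\rho_1,\rho_2,1+c\varepsilon)$-ANN structure, a separate $(\rho_3,\rho_4)$-approximate partitioning scheme, and a parameter $\rho_{\rm rep}$. It gives distortion $1+O(\varepsilon)$ in dimension $O(\varepsilon^{-2}\log n)$ with
$$\text{time }O^*\big(d+n^{\rho_2}+n^{\rho_4}+n^{\rho_4+(1+\rho_3-\rho_4-\rho_{\rm rep})\rho_2}\big),\qquad\text{space }O^*\big(dn^{1+\rho_1+\max(\rho_3,\rho_{\rm rep})}\big).$$
With space $O^*(nd)$ they take $\rho_4=7/16$, and distortion $1+\varepsilon$ costs time $O^*(d+n^{1-c'\varepsilon^2})$. They did not optimize $c'$, and their analysis gives a value below $10^{-6}$.

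For large distortion one can instead run the map of [EFN] with a $c$-approximate neighbor. The resulting distortion bound is $D=\sqrt{2c^2+2(c+1)^2}$. With [ALRW], the balanced exponent is then $1/(2c^2-1)>2/D^2$.

### 1.2 New results

Our first theorem removes $\rho_3,\rho_4,\rho_{\rm rep}$ and the partitioning scheme from the theorem of [CN].

**Theorem 1 (no loss in the exponents).** Let $0<\varepsilon\le1$. Any $(\rho_1,\rho_2,1+\varepsilon/100)$-ANN structure yields a terminal structure with distortion $1+\varepsilon$, dimension $O(\varepsilon^{-2}\log n)$, query time $O^*(d+n^{\rho_2})$ and space $O^*(dn^{1+\rho_1})$.

A direct construction gives explicit exponents for every distortion. Throughout, put
$$a=\frac{D^2-1}{D^2+1}=\tanh(\ln D).$$
Call a pair $\rho_u,\rho_q\ge0$ *$\alpha$-admissible* if
$$\sqrt{\rho_q}+\alpha\sqrt{\rho_u}\ge\sqrt{1-\alpha^2}\qquad\text{or}\qquad\rho_q\ge2-\sqrt{1+3\alpha^2}.\tag{1}$$
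Both conditions become weaker as $\alpha$ grows.

**Theorem 2 (explicit tradeoff).** Fix $D>1$ and $(\rho_u,\rho_q)$. There is a terminal structure with distortion $D$, query time $O^*(d+n^{\rho_q})$, space $O^*(dn^{1+\rho_u})$ and polynomial preprocessing time in each of the following cases.

* **(a)** The pair is $(a-\sigma)$-admissible for a fixed $0<\sigma<a$. The dimension is $O(\sigma^{-4}\log(2/\sigma)\log n)$.
* **(b)** The pair is $0.49a$-admissible. The dimension is $O(a^{-2}\log n)$.

Up to an arbitrarily small constant in the exponents, part (a) gives the following in dimension $O(\log n)$.

| Space | Query time | Exponent for $D=1+\varepsilon$ | For $D=2$ |
|---|---|---|---|
| $nd$ | $d+n^{2-\sqrt{1+3a^2}}$ | time: $1-\frac32\varepsilon^2+O(\varepsilon^3)$ | $0.558$ |
| $dn^{1+1/D^2}$ | $d+n^{1/D^2}$ | time: $1-2\varepsilon+O(\varepsilon^2)$ | $1/4$ |
| $dn^{1/a^2}$ | $d$ | space: $(1+O(\varepsilon))\varepsilon^{-2}$ | $25/9$ |

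For small $\varepsilon$, part (b) gives time $O^*(d+n^{1-0.36\varepsilon^2})$ with space $O^*(nd)$ and dimension $O(\varepsilon^{-2}\log n)$. In both theorems $f(x)=(\Pi x,0)$ for a Gaussian matrix $\Pi$, as in [CN].

For the converse, define the *planted problem with correlation $\alpha$*. The data are $n$ independent uniform points of $\{\pm1\}^d$. The query is a random data point with each coordinate flipped independently with probability $(1-\alpha)/2$. The task is to identify that point.

**Theorem 3 (converse).** Fix $D>1$ and $\alpha\in(a,1)$. Suppose there are terminal structures, with $f$ arbitrary, that have distortion $D$, dimension at most a nondecreasing function $k(n)=n^{o(1)}$, space $\mathrm{poly}(d)\,n^{1+\rho_u+o(1)}$ and query time $\mathrm{poly}(d)\,n^{\rho_q+o(1)}$. Let $n$ be a power of two and $k\ln^7n\le d\le n^{o(1)}$. Then the planted problem with correlation $\alpha$ can be solved with probability $1-o(1)$, space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$.

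For the planted problem, the first inequality in (1) is the tradeoff of Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW], who prove it optimal among list-of-points structures. With almost linear space, McCauley [McC] improved the exponent to $4(1-\alpha^2)/(4+\alpha^2)$ by function inversion. The second bound in (1) is smaller still. Letting $\alpha\downarrow a$, a polynomial improvement of any row of the table would beat every bound we know for the planted problem.

Batching does change the order of the saving in the exponent.

**Corollary 4 (batches).** Fix $0<\varepsilon\le1/2$ and $0<t\le1$. With distortion $1+\varepsilon$, dimension $O(\varepsilon^{-2}\log n)$ and space $O^*(nd)$, every batch of $n^t$ queries can be embedded in time $O^*\big(d+n^{1-\Omega(t\varepsilon^{1/3}/\log(1/\varepsilon))}\big)$ per query.

Two limits should be noted. Theorem 3 is a reduction, not an unconditional lower bound. Also, when the dimension must have the optimal dependence on $\varepsilon$, a gap remains between $0.49a$ and $a$.

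### 1.3 Approach and credit

Earlier constructions center the extension at a near neighbor of $q$. We center it at a sparse affine combination $p$ of terminals, chosen so that $q-p$ is nearly orthogonal to $x-p$ for all relevant $x\in X$. Finding $p$ requires searching a cone whose apex is known only at query time. We solve this search problem with translation-invariant features and filters, which avoids the many separately centered structures of [CN].

Several ingredients are borrowed:

* The minimax argument is from [MMMR, NN].
* The vectors $(x,\Pi x)$ and robustness by repetition over a net are from [CN, CN20].
* The greedy step is a form of matching pursuit [MZ].
* The treatment of scales follows ideas of [HP].
* The filter framework is from [BDGL, ALRW, Chr], and compressing its tables by function inversion is the idea of [McC].
* Theorem 3 adapts computational concentration of measure [MM, EMM] and Blackwell approachability [Bla].

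## 2. Detectors

Let $p,w\in\mathbb R^m$ with $\|w\|\le1$, and let $r>0$. With respect to $(p,w,r)$:

* $x$ is an *$\alpha$-target* if $\|x-p\|\le r$ and $\langle w,x-p\rangle\ge\alpha r$;
* $y$ is an *$\eta$-witness* if $2r\langle w,y-p\rangle\ge\eta(r^2+\|y-p\|^2)$.

Every $\eta$-witness satisfies
$$0<\|y-p\|\le2r/\eta,\qquad\langle w,y-p\rangle\ge\eta\|y-p\|.\tag{2}$$

We always assume $0<\eta\le\alpha$ and $\alpha+2\eta\le1$. An *$(\alpha,\eta)$-detector* with exponents $(\rho_u,\rho_q)$ stores any nonempty set $P\subset\mathbb R^m$ of at most $n$ points. It has space $|P|n^{\rho_u}$ and query time $n^{\rho_q}$, both up to factors $n^{o(1)}\mathrm{poly}(m/\eta)$. For each *fixed* $(p,w)$ such that $P$ has an $\alpha$-target for $(p,w,1)$, it returns an $\eta$-witness with probability at least $3/4$.

This section makes a detector work at all scales and for all queries. Here "with high probability" means probability $1-(nd/\eta)^{-c}$ for any desired constant $c$. Write $\Delta=\operatorname{dist}(q,X)$.

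**Lemma 5.** With space $O(nd)$, one can deterministically find in time $O(d\log n)$ a terminal $\hat x$ with $\|q-\hat x\|\le3nd\Delta$. Moreover, for $\Gamma\ge1$ there are sets $X_r\subseteq X$, indexed by $r>0$, such that:

1. If $x,x_0\in X$ and $\|x-x_0\|\le\Gamma r$, then some $x'\in X_r\cup\{x_0\}$ has $\|x-x'\|\le r/\Gamma$.
2. For $0<\gamma\le1$, $\ \sum_{j\in\mathbb Z}|X_{(1+\gamma)^j}|=O(n\gamma^{-1}\log(nd\Gamma))$.

*Proof.* Build a binary tree on $X$. At a node with at least two points, take the coordinate of largest extent $W$ and split at the midpoint of its largest gap. The gap is at least $W/n$, and the node has diameter at most $dW$. Leaves have $W=0$.

Route $q$ to a leaf $\hat x$. Suppose this is not the nearest terminal $x^*$. At their lowest common ancestor the splitting plane separates $q$ from $x^*$, so $\Delta\ge W/(2n)$. Hence $\|q-\hat x\|\le\Delta+dW\le3nd\Delta$. The queries routed through a node form an axis-parallel box, which we store. A balanced separator decomposition of the tree finds the leaf with $O(\log n)$ box tests.

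Choose a representative point in every node. Let $X_r$ consist of the representatives of the children of nodes with $r/(d\Gamma)<W\le n\Gamma r$. Item 2 is immediate.

For item 1, the lowest common ancestor of $x$ and $x_0$ has $W\le n\Gamma r$. Walk from it towards $x$, and stop at the first node with $W\le r/(d\Gamma)$. If this is the ancestor itself, take $x'=x_0$. Otherwise take the node's representative, which lies in $X_r$. ∎

**Lemma 6.** Let $\Lambda=128nd/\eta^4$. An $(\alpha,\eta)$-detector yields a structure of size $O^*(dn^{1+\rho_u})$ with a procedure $\mathrm{Find}(x_0,p,w,r)$. The procedure takes time $O^*(d+n^{\rho_q})$ and returns either nothing or an $\eta/2$-witness.

With high probability over the preprocessing, the following holds for all $x_0\in X$, $\|w\|\le1$, $r>0$ and $\|p-x_0\|\le\Lambda r$. If $X$ has an $(\alpha+\eta)$-target, then Find returns a witness with high probability.

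*Proof.* Let $\gamma=c_0\eta$ for a small absolute constant $c_0$, and apply Lemma 5 with $\Gamma=\max(2\Lambda,1/\gamma)$.

*Rounding.* Round the query to a triple $(p',w',r')$ as follows:

* $r'\in[(1+4\gamma)r,(1+6\gamma)r]$ is a power of $1+\gamma$;
* $p'\in x_0+(\gamma r'/d)\mathbb Z^d$ satisfies $\|p-p'\|\le\gamma r'$;
* $w'\in(\gamma/d)\mathbb Z^d$ satisfies $\|w'\|\le1$ and $\|w-w'\|\le\gamma$.

There are $\exp(O(d\log(nd/\eta)))$ rounded triples with $X_{r'}\ne\emptyset$.

*Copies.* For each such scale $r'$, build $O(d\log(nd/\eta))$ independent copies of the following. Draw a normalized sign matrix $\Phi$ with $O(\gamma^{-2}\log n)$ rows and $O(\log n)$-wise independent entries, and store only its seed. Build a detector on $\Phi X_{r'}/r'$. The space bound follows from Lemma 5(2).

A copy is queried with $\hat p=\Phi p'/r'$ and $\hat w=\Phi w'/(1+\gamma)$. Fix a rounded triple. By the limited-independence Johnson–Lindenstrauss lemma [CW, Theorem 2.2], with probability $0.99$,
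$$|\langle\Phi u,\Phi u'\rangle-\langle u,u'\rangle|\le\gamma\|u\|\|u'\|\quad\text{for all }u,u'\in\{w'\}\cup(X_{r'}-p').\tag{3}$$
Say the copy *succeeds* if (3) holds and its detector meets its guarantee. This has probability more than $0.7$.

The success probabilities of the copies, conditioned on their preprocessing, are independent variables in $[0,1]$. By Hoeffding's inequality and a union bound, with high probability their average is at least $1/2$ for every rounded triple.

Find queries $O(\log(nd/\eta))$ random copies at scale $r'$. It checks their answers and $x_0$ exactly against the $\eta/2$-witness condition. With high probability some sampled copy succeeds.

*Correctness.* For $y\in X_{r'}$, put $u=(y-p)/r$ and $\hat u=\Phi(y-p')/r'$. Under (3),
$$|\langle\hat w,\hat u\rangle-\langle w,u\rangle|+\big|\|\hat u\|^2-\|u\|^2\big|=O(\gamma)(1+\|u\|^2).\tag{4}$$
Let $x$ be an $(\alpha+\eta)$-target. Lemma 5(1) gives $x'\in X_{r'}\cup\{x_0\}$ within $\gamma r'$ of $x$. If $x'=x_0$, then $x_0$ is itself an $\eta/2$-witness.

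Otherwise, $\|x'-p'\|/r'\le(1+4\gamma)^{-1}+2\gamma\le1-\gamma$. So for $y=x'$ we have $\|\hat u\|\le1$ and $\langle\hat w,\hat u\rangle\ge\alpha+\eta-O(\gamma)\ge\alpha$. A successful copy therefore returns an $\eta$-witness for $(\hat p,\hat w,1)$. By (4), it is an $\eta/2$-witness for $(p,w,r)$. ∎

**Lemma 7.** Within the same bounds, the following two operations are correct with high probability on every input.

* $\mathrm{Anchor}(q)$ returns $x_0\in X$ with $\|q-x_0\|\le8\Delta/\eta^2$.
* $\mathrm{Test}(x_0,p,w,h)$ requires $h>0$, $\|w\|\le1$ and $\|p-x_0\|\le128h/\eta^3$. It either returns a terminal $y\ne p$ with $|\langle w,y-p\rangle|\ge\frac\eta2\|y-p\|$, or *passes*, in which case
$$2h|\langle w,x-p\rangle|\le(\alpha+2\eta)(h^2+\|x-p\|^2)\quad\text{for all }x\in X.\tag{5}$$

*Proof.* For Anchor, find $\hat x$ by Lemma 5, and return it if it equals $q$. Otherwise use Lemma 6 on $X\times\{0\}\subset\mathbb R^{d+1}$. For each integer $0\le j\le\log_2(3nd)$, call Find with base point $(\hat x,0)$ and
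$$r=2^{-j}\|q-\hat x\|/\eta,\qquad p=(q,-(\alpha+\eta)r),\qquad w=e_{d+1}.$$
These calls are legal, since $p$ is within $(3nd+1)r$ of the base point. For some $j$ we have $\Delta\le\eta r\le2\Delta$. The nearest terminal is then an $(\alpha+\eta)$-target, because $\eta^2+(\alpha+\eta)^2\le1$. By (2), the witness found is within $4r/\eta\le8\Delta/\eta^2$ of $q$. Return the closest terminal seen.

For Test, call Find with both $w$ and $-w$ at all scales $r=(1+\eta)^j\eta h\le2h/\eta$, where $j\ge0$. Return any witness, and pass if there is none. A witness has the required property by (2).

Suppose $x$ violates (5), and put $u=x-p$. Then $\eta h<\|u\|<h/\eta$ and $|\langle w,u\rangle|>(\alpha+2\eta)\|u\|$. Some scale satisfies $\|u\|\le r\le(1+\eta)\|u\|$. Since $(\alpha+2\eta)/(1+\eta)\ge\alpha+\eta$, the point $x$ is an $(\alpha+\eta)$-target at that scale for one of $\pm w$. ∎

An embedding query will make $\mathrm{poly}(\log(nd)/\eta)$ calls to Find, each with fresh coins. By a union bound we may assume that all of them are correct.

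## 3. From detectors to terminal structures

**Lemma 8.** Given an $(\alpha,\eta)$-detector, let $s=\lceil8\eta^{-2}\ln(16/\eta^3)\rceil$. For $q\notin X$, one call to Anchor and at most $s$ calls to Test produce $x_0\in X$ and a point $p\ne q$ in the affine hull of at most $s+1$ terminals. With
$$h=\|q-p\|,\qquad Q_x=h^2+\|x-p\|^2,$$
they satisfy $\|p-x_0\|\le64h/\eta^3$ and
$$\big|\|q-x\|^2-Q_x\big|\le(\alpha+2\eta)Q_x\qquad\text{for all }x\in X.\tag{6}$$

*Proof.* Let $x_0=\mathrm{Anchor}(q)$ and $h_0=\|q-x_0\|$, and start at $p=x_0$. While $h>\eta^3h_0/16$, call Test with $w=(q-p)/h$. Stop if it passes. If it returns $y$, update
$$p\leftarrow p+\operatorname{sgn}\langle w,y-p\rangle\cdot\frac{\eta h}2\cdot\frac{y-p}{\|y-p\|}.$$

The new point lies on the line through $p$ and $y$. The update multiplies $h^2$ by at most $1-\eta^2/4$, so there are at most $s$ updates. It multiplies $h$ by at least $1/2$, so $h\ge\eta^3h_0/32$ throughout. Hence $\|p-x_0\|\le2h_0\le64h/\eta^3$, and all calls are legal.

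Since $\|q-x\|^2=Q_x-2h\langle w,x-p\rangle$, inequality (6) is the same as (5). It therefore holds if Test passed. Otherwise the loop ended with $h\le\eta^3h_0/16\le\eta\Delta/2$. Then $\|x-p\|\ge\Delta/2\ge h/\eta$ for every $x\in X$. So $2h\|x-p\|\le2\eta Q_x$, and (6) holds again. ∎

Let $\mathcal U_s$ be the set of unit vectors parallel to the affine hull of some $s+2$ or fewer terminals. It is symmetric. It contains the direction of every nonzero $x-p$ in Lemma 8, and of every difference of two terminals.

**Lemma 9.** Let $\Pi$ have $k=O(s\xi^{-2}\log n)$ rows and independent $N(0,1/k)$ entries. With probability $1-n^{-10}$,
$$\big|\|\Pi u\|-\|u\|\big|\le\xi\qquad\text{for all }u\in\operatorname{conv}\mathcal U_s.\tag{7}$$
In that case, for every unit vector $w$ there is $v^*\in\mathbb R^k$ with $\|v^*\|\le1$ and $|\langle w,u\rangle-\langle v^*,\Pi u\rangle|\le\xi$ for all $u\in\mathcal U_s$.

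*Proof.* We use the matrix deviation inequality [LMPV]. For a subset $S$ of the unit ball, with probability $1-2e^{-t^2}$,
$$\sup_{u\in S}\big|\|\Pi u\|-\|u\|\big|=O\Big(k^{-1/2}\big(\mathbb E\sup_{u\in S}|\langle g,u\rangle|+t\big)\Big),\qquad g\sim N(0,I).$$
The set $\mathcal U_s$ lies in at most $n^{s+2}$ subspaces of dimension at most $s+1$. So for $S=\operatorname{conv}\mathcal U_s$ the expectation is $O(\sqrt{s\log n})$, which proves (7).

By the minimax theorem,
$$\min_{\|v\|\le1}\max_{u\in S}\big(\langle w,u\rangle-\langle v,\Pi u\rangle\big)=\max_{u\in S}\big(\langle w,u\rangle-\|\Pi u\|\big)\le\xi .$$
Symmetry of $S$ gives the absolute value. ∎

**Proposition 10.** Detectors with exponents $(\rho_u,\rho_q)$ give a terminal structure with distortion $D$, space $O^*(dn^{1+\rho_u})$ and query time $O^*(d+n^{\rho_q})$, as follows.

* **(a)** An $(\alpha,\eta)$-detector with $\alpha+3\eta\le a$ gives dimension $O(\eta^{-4}\log(2/\eta)\log n)$.
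* **(b)** $(0.493t,\,t/2000)$-detectors for $t=a$ and $t=\max(a,0.01)$ give dimension $O(a^{-2}\log n)$.

*Proof.* In both parts $f(x)=(\Pi x,0)$. If Anchor finds that $q\in X$, we output $f(q)$. By (7), its distance ratios lie in the intervals obtained below. So assume $q\notin X$.

**(a)** Take $\xi=\eta/4$, apply Lemma 8, and output $z=(\Pi p,h)$. Put $\alpha'=\alpha+2\eta\le a-\eta$. By (6) and (7),
$$\frac{1-\xi}{\sqrt{1+\alpha'}}\le\frac{\|z-f(x)\|}{\|q-x\|}\le\frac{1+\xi}{\sqrt{1-\alpha'}}.$$
The logarithm of the ratio of the two endpoints is
$$2\operatorname{artanh}\xi+\operatorname{artanh}\alpha'\le\eta+\operatorname{artanh}\alpha'\le\operatorname{artanh}a=\ln D.$$

**(b)** If $a>0.01$, part (a) already gives dimension $O(\log n)$. So let $a\le0.01$.

Apply Lemma 8 with the detector for $t=0.01$. Then $s$ is an absolute constant and $\|q-x\|^2\ge0.99Q_x$. From now on let $\alpha=0.493a$, $\eta=a/2000$ and $\xi=\eta/4$. Lemma 9 gives $k=O(a^{-2}\log n)$.

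Write $\tilde x=(x,\Pi x)/\sqrt2$. During preprocessing, build Lemma 7 on $\{\tilde x:x\in X\}$ with the $(\alpha,\eta)$-detector. Let $w=(q-p)/h$. For $v$ in the unit ball of $\mathbb R^k$, put
$$\tilde w=(w,-v)/\sqrt2,\qquad\operatorname{err}(x)=\langle w,x-p\rangle-\langle v,\Pi(x-p)\rangle=2\langle\tilde w,\tilde x-\tilde p\rangle .$$
By (7), $\|\tilde x-\tilde p\|$ is within a factor $1\pm\xi$ of $\|x-p\|$. Since $\eta$ is no larger than the value used in Lemma 8, the call $\mathrm{Test}(\tilde x_0,\tilde p,\tilde w,h)$ is legal.

Start at $v=0$ and run the following perceptron iteration. If Test returns $\tilde y$, put $u=y-p$ and $b=\operatorname{sgn}(\operatorname{err}(y))\,\Pi u/\|\Pi u\|$. Replace $v$ by the projection of $v+\frac\eta2b$ onto the unit ball.

Such a $y$ has $|\operatorname{err}(y)|\ge\eta(1-\xi)\|u\|$. So for the vector $v^*$ of Lemma 9,
$$\langle v^*-v,b\rangle\ge\frac{\eta(1-\xi)-\xi}{1+\xi}\ge\frac\eta2 .$$
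Each update therefore decreases $\|v-v^*\|^2$ by at least $\eta^2/4$, and Test passes after at most $4/\eta^2$ updates. Then (5) gives $h|\operatorname{err}(x)|\le0.494a(1+\xi)^2Q_x$ for all $x\in X$.

Output $z=\big(\Pi p+hv,\ h\sqrt{1-\|v\|^2}\big)$. With $u=x-p$,
$$\begin{aligned}\big|\|z-f(x)\|^2-\|q-x\|^2\big|&=\big|2h\operatorname{err}(x)+\|\Pi u\|^2-\|u\|^2\big|\\&\le\big(0.988a(1+\xi)^2+3\xi\big)Q_x\le0.99aQ_x\le a\|q-x\|^2 .\end{aligned}$$
The distortion is at most $\sqrt{(1+a)/(1-a)}=D$. ∎

## 4. A detector from any ANN structure

**Proposition 11.** For $0<\alpha\le1/2$, a $(\rho_u,\rho_q,1+\alpha/20)$-ANN structure yields an $(\alpha,\alpha/6)$-detector with the same exponents.

*Proof.* Draw $\omega_1,\dots,\omega_{m'}\sim N(0,I_m)$, where $m'=O(\alpha^{-2}\log n)$. Map each data point to its random Fourier features [RR],
$$\phi(y)=m'^{-1/2}\big(\cos\langle\omega_j,y\rangle,\ \sin\langle\omega_j,y\rangle\big)_{j\le m'} .$$
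This is a unit vector. Map the query to the directional derivative $\psi=\partial_w\phi(p)$. With $u=y-p$,
$$\langle\psi,\phi(y)\rangle=\frac1{m'}\sum_j\langle\omega_j,w\rangle\sin\langle\omega_j,u\rangle .$$
The summands are independent and $O(1)$-subgaussian. Their mean is $\langle w,u\rangle e^{-\|u\|^2/2}$, as one sees by differentiating $\mathbb E\cos\langle\omega,u\rangle=e^{-\|u\|^2/2}$. So with probability $0.9$, the averages for all $y\in P$ are within $\alpha/10$ of their means, and $\|\psi\|\le2$. Assume this event.

Store the points $(\phi(y),0)$ in the ANN structure with squared radius $2-\alpha/2$. Query it with $(\psi/2,\sqrt{1-\|\psi\|^2/4})$, whose squared distance to $(\phi(y),0)$ is $2-\langle\psi,\phi(y)\rangle$.

An $\alpha$-target $x$ has $\langle\psi,\phi(x)\rangle\ge(e^{-1/2}-0.1)\alpha\ge\alpha/2$, so it lies within the radius. Since $(1+\alpha/20)^2(2-\alpha/2)\le2-0.29\alpha$, any valid answer $y$ satisfies $\langle w,u\rangle e^{-\|u\|^2/2}\ge0.19\alpha$. Hence
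$$2\langle w,u\rangle\ge0.38\alpha(1+\|u\|^2/2)\ge\tfrac\alpha6(1+\|u\|^2).\qquad∎$$

**Proof of Theorem 1.** For $D=1+\varepsilon$ we have $a\ge\varepsilon/2$. So $\varepsilon/100\le0.493t/20$ for every $t\ge a$. A witness for one value of $\eta$ is a witness for every smaller value. Proposition 11 therefore supplies both detectors required by Proposition 10(b). ∎

**Proof of Corollary 4.** We use [ACW, Theorem 1.5]. For fixed $\varepsilon$, and $m$ red and $m$ blue points in $[U]^{d'}$, it finds a $(1+\varepsilon)$-approximate nearest blue point for each red point. Its randomized running time is $(d'm+m^{2-\beta})\,\mathrm{polylog}(mU)$, where $\beta=\Omega(\varepsilon^{1/3}/\log(1/\varepsilon))$. We apply it with $\varepsilon/200$ and repeat it $O(\log n)$ times.

Build the structure of Theorem 1, but let each copy store only its feature vectors. This takes space $O^*(nd)$. Call a copy successful when (3) and the event in Proposition 11 hold. Any valid approximate answer from such a copy is a witness, so the analysis of Lemma 6 applies unchanged.

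Run the $b=n^t$ queries in lockstep, in $\mathrm{polylog}(nd)$ rounds of calls to Find. In each round, group the calls by structure and rounded scale. Let all calls in a group use the same randomly sampled copies. This does not change the failure probability of any single call.

A group of $b_r$ calls against $n_r$ points is an offline ANN instance on unit vectors of dimension $O(\log n)$. Its radius is at least $1$, so coordinates may be rounded to $O(\log n)$ bits. If $\min(b_r,n_r)\le\sqrt b$, use brute force. Otherwise cut both sides into blocks of size $\sqrt b$ and apply [ACW] to every pair of blocks.

Since $\sum b_r\le b\le n$ and $\sum n_r=O^*(n)$, a round costs $O^*(bd+n\sqrt b+nb^{1-\beta/2})$. ∎

## 5. A detector with explicit exponents

**Proposition 12.** Fix $\alpha,\eta$ with $\alpha_1:=\alpha-6\eta>0$. For every fixed $\alpha_1$-admissible pair there is an $(\alpha,\eta)$-detector with these exponents and polynomial preprocessing time.

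**Proof of Theorem 2.** For (a), take $\eta=\sigma/9$ and $\alpha=a-3\eta$. Then $\alpha_1=a-\sigma$, and Proposition 10(a) applies. For (b), note that $0.493t-6t/2000=0.49t\ge0.49a$, and apply Proposition 10(b). ∎

The rest of this section proves Proposition 12. We may assume $n$ is large. Put $\beta=\sqrt{1-\alpha^2}$ and $\beta_1=\sqrt{1-\alpha_1^2}$.

### 5.1 Normalizing the query

Let $x$ be an $\alpha$-target. It suffices to find a $3\eta$-witness under the assumption
$$\|w\|=1,\qquad\|x-p\|=1+O(1/\ln n),\qquad\langle w,x-p\rangle=\alpha+O(1/\ln n).\tag{8}$$

To see this, append two zero coordinates, with basis vectors $e,e'$. Replace $w$ by $w+\sqrt{1-\|w\|^2}\,e$. This changes no inner product $\langle w,y-p\rangle$ with $y\in P$.

The component of $x-p$ along $w$ lies in $[\alpha,1]$, and the orthogonal component has norm at most $\beta$. So for some $s_1,s_2\in[0,1]$, the point $p'=p+s_1w+s_2e'$ satisfies $\|x-p'\|=1$ and $\langle w,x-p'\rangle=\alpha$. We try all $(s_1,s_2)$ on a grid of spacing $1/\lceil\ln n\rceil$, and one of them gives (8).

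For each such $p'$ and each $y\in P$, we have $\langle w,y-p\rangle\ge\langle w,y-p'\rangle$ and $\|y-p\|\le1+\|y-p'\|$. The latter gives $1+\|y-p\|^2\le3(1+\|y-p'\|^2)$. So a $3\eta$-witness for $p'$ is an $\eta$-witness for $p$.

From now on "witness" means $3\eta$-witness for $(p,w,1)$. Under (8), $x$ is a witness.

### 5.2 Parameters

Take constants $A,B\ge0$ with $A+\alpha_1B=\beta_1$, and a size parameter $N=n^{\Theta(1)}$. They are chosen in §5.5. Define
$$\chi=\frac{\beta}{A+\alpha B},\qquad\nu=\chi B,\qquad\kappa=\alpha+\beta\nu,\qquad\theta=3\eta\kappa .$$
Then
$$1+\nu^2-\kappa^2=(\beta-\alpha\nu)^2=\chi^2A^2,\qquad2\theta\le1-\chi^2 .\tag{9}$$
The identities follow by expansion. For the inequality, note that $\chi\beta_1=\beta-6\eta\nu\in(0,\beta]$. Hence $\chi\le1$ and
$$1-\chi^2\ge\beta_1^2-(\beta-6\eta\nu)^2\ge\alpha^2-\alpha_1^2+6\eta\beta\nu\ge6\eta\kappa .$$
Finally, put
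$$K=\lceil\sqrt{\ln n}\rceil,\quad\mu=\frac{\ln N}{\chi^2K},\quad\lambda=\sqrt{2\mu},\quad M=(\ln n)^{1/8},\quad G=\lceil e^{3\mu M^2}\rceil .$$
Thus $\mu=\Theta(\sqrt{\ln n})$ and $G=n^{o(1)}$.

### 5.3 One filter

Fix an origin $o$. A *filter* is a pair $(g,U)$, where $g\sim N(0,I)$ and $U$ is independent and uniform on $[0,G]$. Let
$$L_y=\exp\big(\lambda\langle g,y-o\rangle-\mu\|y-o\|^2\big).$$
This is the density at $g$ of $N(\lambda(y-o),I)$ relative to $N(0,I)$. The filter *accepts a point* $y$ if $U\le L_y$. It *accepts the query* if
$$U\le e^\mu L_p\qquad\text{and}\qquad\langle g-\lambda(p-o),w\rangle\ge\lambda\kappa .$$

**Lemma 13.**

1. A point is accepted with probability at most $1/G$. The query is accepted with probability at most $e^{\mu(1-\kappa^2)}/G$.
2. If $y$ is not a witness, then $y$ and the query are both accepted with probability at most $e^{\mu(2\theta-\kappa^2)}/G$.
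3. If (8) holds and $\|x-o\|\le M$, then $x$ and the query are both accepted with probability at least $e^{-\mu\nu^2-O(\lambda)}/G$.

*Proof.* Item 1 follows from $\mathbb EL_y=1$, a change of measure by $L_p$, and the Gaussian tail bound.

For the other items, put $u=y-p$ and change measure by $L_y$. Then $g=\lambda(y-o)+\zeta$ with $\zeta\sim N(0,I)$, and $L_p/L_y=\exp(-\lambda\langle\zeta,u\rangle-\mu\|u\|^2)$. So the probability of accepting both is
$$\frac1G\,\mathbb E\Big[\min\big\{1,\ G/L_y,\ e^{\mu(1-\|u\|^2)-\lambda\langle\zeta,u\rangle}\big\}\cdot\mathbf 1\big\{\langle\zeta,w\rangle\ge\lambda(\kappa-\langle u,w\rangle)\big\}\Big].\tag{10}$$

For item 2, bound the minimum by the $\theta$-th power of its last entry. This is valid because $0\le\theta\le1$. Bound the indicator by $\exp\big(\lambda\kappa(\langle\zeta,w\rangle-\lambda(\kappa-\langle u,w\rangle))\big)$. The expectation is then at most $e^{\mu E}$, where
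$$\begin{aligned}E&=\theta(1-\|u\|^2)-2\kappa(\kappa-\langle u,w\rangle)+\|\kappa w-\theta u\|^2\\&=-\kappa^2+\theta+(1-\theta)\big(2\kappa\langle u,w\rangle-\theta\|u\|^2\big).\end{aligned}$$
A non-witness has $2\kappa\langle u,w\rangle<\theta(1+\|u\|^2)$. So $E\le2\theta-\kappa^2$.

For item 3, take $y=x$. By (8), $u=\alpha'w+\beta'v$ for a unit vector $v\perp w$, where $\alpha'-\alpha$ and $\beta'-\beta$ are $O(1/\ln n)$. The vectors $u_0=\alpha w+\beta v$ and $u_1=\beta w-\alpha v$ are orthonormal, and $w=\alpha u_0+\beta u_1$. The event
$$\langle\zeta,u_0\rangle\in[-2,-1],\qquad\langle\zeta,u_1\rangle-\lambda\nu-3/\beta\in[0,1]$$
has probability at least $e^{-\mu\nu^2-O(\lambda)}$.

On this event, $\langle\zeta,w\rangle\ge\lambda(\kappa-\alpha)+1$, so the indicator in (10) equals $1$. Also $\langle\zeta,u\rangle\le-1/2$ and $\mu(1-\|u\|^2)=o(1)$, so the last entry of the minimum is at least $1$.

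Finally, $L_x>G$ requires $\langle\zeta,x-o\rangle>\lambda M^2$. This has probability at most $e^{-\mu M^2}$, which is negligible in comparison because $M\to\infty$. ∎

### 5.4 The tables

*Origins.* Partition $P$ into buckets using $\lceil6\ln n\rceil$ independent hash functions $y\mapsto\lfloor(\langle g',y\rangle+b)/M\rfloor$, with $g'$ standard Gaussian and $b$ uniform on $[0,M]$ [DIIM]. One function separates two points at distance at most $2$ with probability at most $2/M$. It joins two points at distance more than $M$ with probability less than $0.7$.

Hence, with probability at least $(1-2/M)^{\lceil6\ln n\rceil}-1/n=n^{-o(1)}$, the point $p$ hashes to the bucket of $x$, and all of that bucket lies within distance $M$ of $x$. Condition on such a partition. Each bucket uses its first point as its origin. Write $o(y)$ for the origin of the bucket of $y$.

*Keys.* Let $R_0=\lceil e^{\mu\nu^2+\mu^{2/3}}\rceil$. For each level $i\le K$ and each $j\le R_0$, draw a list of $G$ independent filters. There are $n^{o(1)}$ filters in total, shared by all buckets.

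Let $h_{ij}(y)$ be the position of the first filter in list $(i,j)$ that accepts $y$, or $\perp$ if there is none. For each $J\in[R_0]^K$, define the key
$$H_J(y)=\big(o(y),h_{1J_1}(y),\dots,h_{KJ_K}(y)\big).$$

*Query.* Evaluate all filters on the query, using the origin $o(p)$. Consider every way of choosing one accepting filter on each level, say position $l_i$ of list $(i,J_i)$. For each choice, look up $H_J^{-1}(o(p),l_1,\dots,l_K)$. Stop at the first witness.

Call a list *good* if exactly one of its filters accepts $x$, and that filter also accepts the query. By Lemma 13, a list is good with probability at least $(1-1/G)^{G-1}e^{-\mu\nu^2-O(\lambda)}$. Since $\lambda=o(\mu^{2/3})$, every level has a good list with probability $1-o(1)$. In that case some lookup contains $x$.

Independence of the levels, Lemma 13 and (9) give three bounds:

* The number of tables is $R=R_0^K=N^{B^2+o(1)}$.
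* The expected number of lookups is at most $(R_0e^{\mu(1-\kappa^2)})^K=N^{A^2+o(1)}$.
* The expected number of lookups containing a given non-witness is at most $(R_0e^{\mu(2\theta-\kappa^2)})^K\le N^{A^2-1+o(1)}$.

Abort the query when its work exceeds ten times the resulting bound on its expectation. By Markov's inequality, it still succeeds with constant probability given the partition. So $n^{o(1)}$ independent repetitions of the whole structure give success probability $3/4$. It remains to implement the lookups.

### 5.5 The two admissibility conditions

*First condition in (1).* Choose $A\le\sqrt{\rho_q}$ and $B\le\sqrt{\rho_u}$ with $A+\alpha_1B=\beta_1$. Let $N=n$, and store each table sorted by key. Up to $\mathrm{poly}(m)$ factors, the space is $|P|n^{B^2+o(1)}$ and the time is $n^{A^2+o(1)}$.

*Second condition in (1).* Let $\rho=2-\sqrt{1+3\alpha_1^2}$. This is the smaller eigenvalue of
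$$\begin{pmatrix}\beta_1^2&-\alpha_1\beta_1\\-\alpha_1\beta_1&\alpha_1^2+3\end{pmatrix},$$
and $0<\rho\le\beta_1^2$. An eigenvector is $(1,B)$ with $B=(\beta_1^2-\rho)/(\alpha_1\beta_1)\ge0$. Put $A=\beta_1-\alpha_1B=\rho/\beta_1$. Evaluating the quadratic form at $(1,B)$ gives
$$A^2+3B^2=\rho(1+B^2).$$
Let $N=n^{1/(1+B^2)}$, so that $R\le n^{\rho/3+o(1)}$. If $|P|<n^\rho$, simply scan $P$. Otherwise use the following theorem of Dinur, Golovnev, Yan and Zhu [DGYZ, Theorem 3 and §4.1].

> For $1\le S\le L$, any function $H:[L]\to[L^{O(1)}]$, given by an oracle, can be preprocessed into space $\tilde O(S)$. With probability $1-1/L$, every preimage $H^{-1}(b)$ can then be listed in time $\tilde O\big((L/S)^3+(L/S)^2|H^{-1}(b)|\big)$.

Hash the keys universally into $[n^{10}]$. With probability $1-o(1)$, this is injective on the keys that are stored or looked up. Apply the theorem to each $H_J$ with $L=|P|$ and $S=\lceil|P|/R\rceil$. All $R$ structures are correct with probability $1-o(1)$. Their total size is $\tilde O(|P|)$, and one oracle call costs $mn^{o(1)}$.

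We must avoid listing a preimage that contains very many witnesses. Across all tables, at most $|P|$ keys have $R$ or more preimages. For each of them, store $O(\log n)$ random preimages, and test these before listing. With probability $1-o(1)$, this finds a witness whenever at least half of the key's preimages are witnesses.

A lookup containing $j$ non-witnesses therefore costs $(R^3+R^2j)\,mn^{o(1)}$. Up to factors $mn^{o(1)}$, the expected total is
$$R^3N^{A^2}+R^2nN^{A^2-1}=N^{A^2+3B^2+o(1)}=n^{\rho+o(1)} .$$
This proves Proposition 12. ∎

## 6. The converse

We will test whether $q$ is correlated with a terminal by embedding points near $q$ and near $-q$. If it is, the two sets of answers are separated by a fixed margin. If $q$ is independent of the structure, we can steer the points so that the two sets of answers have almost the same average.

**Lemma 14 (steering).** Let $\varphi$ be a randomized function from $\{\pm1\}^d$ to $[-1,1]$, with mean $\bar\varphi$ on a uniform input. Let $0<\delta,\tau<1$. There is a procedure that makes $O(d^3/\tau^2)$ calls to $\varphi$ and maps $q$ to a point $q'$ with the following properties.

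It changes $q$ only on a random set that includes each coordinate independently with probability $\delta$, and on $Z$ further *forced* coordinates. If the law of $q$ has relative entropy $H$ from the uniform law, and the procedure uses fresh coins, then
$$\mathbb E\varphi(q')-\bar\varphi\ \ge\ \tau\,\mathbb EZ-\tau\Big(1+\frac H{2\delta}\Big).\tag{11}$$

*Proof.* For a prefix $\pi$, let $V(\pi)$ be the mean of $\varphi$ over uniform completions of $\pi$. Process the coordinates in order. At step $j$ put
$$\partial_j=\tfrac12\big(V(q'_{<j},1)-V(q'_{<j},-1)\big).$$
Using $O(d^2/\tau^2)$ fresh samples, compute an estimate $\hat\partial_j$ with $\mathbb E|\hat\partial_j-\partial_j|\le\tau/d$.

If $|\hat\partial_j|\ge\tau$, the step is forced, and we set $q'_j=\operatorname{sgn}\hat\partial_j$. Otherwise we make the same choice with probability $\delta$, and set $q'_j=q_j$ with the remaining probability. We take $\operatorname{sgn}0=1$.

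By telescoping,
$$\mathbb E\varphi(q')-\bar\varphi=\sum_j\mathbb E[\partial_jq'_j]\ge\sum_j\mathbb E[\hat\partial_jq'_j]-\tau .$$
Let $b_j=\mathbb E[q_j\mid q_{<j}]$. Pinsker's inequality and the chain rule give $\sum_j\mathbb Eb_j^2\le2H$. The history up to the computation of $\hat\partial_j$ depends only on $q_{<j}$ and independent coins. So given $q_{<j}$ and this history, $q_j$ still has mean $b_j$.

A forced step contributes at least $\tau$. An unforced step contributes, in conditional expectation, at least $|\hat\partial_j|(\delta-|b_j|)\ge-\tau b_j^2/(4\delta)$. Summing gives (11). ∎

**Proof of Theorem 3.** For each of the $\log_2n$ bit positions, build a terminal structure on the data points whose index has a $1$ in that position. It suffices to decide, with error $O(1/\ln^2n)$, whether the planted point belongs to a given one of these sets.

*Features.* Scale the cube so that its points are unit vectors. Normalize the embedding so that $C=1$ and one terminal has image $0$. If the preprocessing succeeded, all terminal images and all correct answers have norm at most $2D$. Replace any longer answer by $0$.

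For a point $q'$ of the cube, with random answer $z$, put
$$F(q')=\frac{(z,\|z\|^2)}{12D^2}\in\mathbb R^{k+1}.$$
Then $\|F(q')\|\le1/2$.

*The test.* Let $\delta=(\alpha-a)/8$, $T=\lceil\ln^2n\rceil$ and $\tau=1/(Tk\ln n)$. Start with $S_0=0$. For $t=1,\dots,T$:

1. Round the coordinates of $S_{t-1}/T$ towards zero to multiples of $1/(T(k+1))$, obtaining $w_t$.
2. Steer $q$ for $\varphi=-\langle w_t,F\rangle$, obtaining $q_t^+$. Steer $-q$ for $\varphi=\langle w_t,F\rangle$, obtaining $q_t^-$.
3. With two fresh calls, set $S_t=S_{t-1}+F(q_t^+)-F(q_t^-)$.

Answer "absent" if every $q_t^\pm$ differs from $\pm q$ in at most $3\delta d$ coordinates and $\|S_T\|<T\delta/(30D)$. Otherwise answer "present". The test makes $n^{o(1)}$ embedding queries, so the time and space bounds hold.

*The planted point $x$ is present.* With probability $1-O(T/n)$, the preprocessing succeeded, all answers in step 3 are correct, and $\langle q,x\rangle\ge\alpha-\delta$.

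Suppose all steered points are within $3\delta d$ coordinates of $\pm q$, since otherwise the test already answers "present". Then $\langle q_t^+,x\rangle\ge\alpha-7\delta=a+\delta$ and $\langle q_t^-,x\rangle\le-(a+\delta)$. So their answers satisfy
$$\|z_t^--f(x)\|^2-\|z_t^+-f(x)\|^2\ge2(1+a+\delta)-2D^2(1-a-\delta)=2(D^2+1)\delta .$$
The left side equals $\langle b,F(q_t^-)-F(q_t^+)\rangle$, where $b=12D^2(-2f(x),1)$ has norm at most $60D^3$. Summing over $t$ gives $\|S_T\|\ge T\delta/(30D)$. The test answers "present".

*The planted point is absent.* Condition on the structure. Then $q$ is uniform.

The vector $w_t$ has norm at most $1$ and lies within $1/T$ of $S_{t-1}/T$. Since $k=n^{o(1)}$, it takes at most $n^k$ values for large $n$. So the relative entropy of the law of $q$ given $w_t$ is on average $I(q;w_t)\le k\ln n$. The same holds for $-q$.

Apply (11) conditionally on $w_t$, and average. The loss term in (11) averages to $O(1/T)$. This has two consequences.

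First, the left side of (11) is at most $2$, so $\mathbb EZ=O(1/\tau)=O(k\ln^3n)$. By Markov's inequality and a Chernoff bound, a steering call changes more than $3\delta d$ coordinates with probability $O(1/\ln^4n)$. So all $2T$ steered points are close with probability $1-O(1/\ln^2n)$.

Second, add (11) for the two steering calls of round $t$. The two uniform means cancel, leaving $\mathbb E\langle w_t,S_t-S_{t-1}\rangle\le O(1/T)$. Since $\|S_t-S_{t-1}\|\le1$ and $\|S_{t-1}-Tw_t\|\le1$, it follows that
$$\mathbb E\|S_t\|^2\le\mathbb E\|S_{t-1}\|^2+O(1).$$
Thus $\mathbb E\|S_T\|^2=O(T)$, and $\|S_T\|\ge T\delta/(30D)$ has probability $O(1/T)$. The test answers "absent" with probability $1-O(1/\ln^2n)$.

A union bound over the bit positions completes the proof. ∎
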